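\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\dchi}{\delta_\chi}
\newcommand{\Sp}{\mathbb{S}}

\title{On the Possible Chromatic Thresholds of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $r$-uniform hypergraph. Its \emph{chromatic threshold} is the normalized minimum degree above which $F$-free hypergraphs have bounded chromatic number. By a theorem of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris, the Tur\'an density of a graph leaves at most three possibilities for its chromatic threshold.

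We prove that hypergraphs behave in the opposite way. For every $r\ge3$, the chromatic thresholds of single hypergraphs are dense in an interval, even among those whose unique extremal hypergraph is the balanced complete $r$-partite one. Every threshold in our dense set is determined exactly. For $r=3$ the set is dense in $[18/361,8/81]\cup[6/49,4/25]$. In general its closure misses only an $O(r^{-2})$ proportion of the available range $[0,r!/r^r]$.

The lower bounds come from rotations of a complex sphere. For the matching upper bounds we show that a larger minimum degree forces one of finitely many local configurations, and we combine these alternatives into one forbidden hypergraph.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ is a family of $r$-element subsets, the edges, of a finite set $V(H)$. Its \emph{chromatic number} $\chi(H)$ is the smallest number of colors in a vertex coloring without a monochromatic edge. The \emph{link} of a vertex $v$ is $\{e\setminus\{v\}:v\in e\in H\}$, and the minimum degree $\delta(H)$ is the smallest size of a link.

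\begin{definition}
The \emph{chromatic threshold} $\dchi(F)$ of an $r$-graph $F$ is the infimum of those $c\ge0$ for which $\chi(H)$ is bounded over all $F$-free $r$-graphs $H$ with $\delta(H)\ge c\binom{|V(H)|}{r-1}$.
\end{definition}

The subject goes back to Erd\H{o}s and Simonovits \cite{ES73}. A construction of Hajnal in their paper and a theorem of Thomassen \cite{Tho} give $\dchi(K_3)=1/3$. Following work of Goddard and Lyle \cite{GLy}, \L uczak and Thomass\'e \cite{LT} and others, Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} found the threshold of every graph. If $\chi(F)=k\ge3$, then
\begin{equation}\label{three}
\dchi(F)\in\left\{\frac{k-3}{k-2},\ \frac{2k-5}{2k-3},\ \frac{k-2}{k-1}\right\}.
\end{equation}
Since $k$ is determined by the Tur\'an density, each Tur\'an density goes with at most three thresholds.

Balogh, Butterfield, Hu, Lenz and Mubayi \cite{BBHLM} started the corresponding theory for $r\ge3$, and singled out the hypergraphs whose Tur\'an problem is solved as natural ones to study. They showed that many near $r$-partite hypergraphs have threshold zero. They also obtained the lower bound $6/49$ for the generalized triangle $\{abc,abd,cde\}$, and $18/361$ for the $3$-uniform expansion of $K_4$. Balogh and Lenz \cite{BL} gave further conditions for the threshold to vanish, and Gishboliner and Wei \cite{GW} recently characterized when it does. The characterization closely parallels the one for graphs, which raises the question of whether \eqref{three} has a hypergraph analogue too. These three papers do not determine any threshold strictly between zero and the Tur\'an density.

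We need some more notation. An edge is \emph{rainbow} under a vertex coloring if its vertices have distinct colors. An $r$-graph is \emph{$r$-partite} if it has a \emph{rainbow coloring}, meaning an $r$-coloring under which all edges are rainbow. It is \emph{linear} if any two edges share at most one vertex. Write $T_r(n)$ for the balanced complete $r$-partite $r$-graph on $n$ vertices, $t_r(n)$ for its size, and $\pi(F)$ for the Tur\'an density of $F$. Always $\dchi(F)\le\pi(F)$.

As in \cite{BBHLM}, $F$ is \emph{mono near $r$-partite} if it is not $r$-partite, but some $r$-coloring makes one edge monochromatic and all others rainbow. It is \emph{stable with respect to $T_r(n)$} if $\pi(F)=r!/r^r$ and every $n$-vertex $F$-free $r$-graph with $t_r(n)-o(n^r)$ edges becomes $r$-partite after deleting $o(n^r)$ edges.

\section{Results}

For $r\ge3$ put
\[
f_r(\theta)=\frac{(r-1)!\,\theta}{(r-1+\theta)^{r-1}},\qquad
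\Theta_r=\left[\frac1{r^{r-1}},\Big(\frac{r-2}{r-1}\Big)^2\right]\cup\left[\frac{r-2}{r},\frac{r-2}{r-1}\right].
\]
On $[0,1]$ the function $f_r$ increases strictly from $0$ to $r!/r^r$.

\begin{theorem}\label{main}
For every $r\ge3$ and every rational $\theta\in\Theta_r$ there is an $r$-graph $F$ with
\[
\dchi(F)=f_r(\theta).
\]
Moreover, $F$ is mono near $r$-partite and stable with respect to $T_r(n)$, and for all large $n$ the only $n$-vertex $F$-free $r$-graph of maximum size is $T_r(n)$.
\end{theorem}

\begin{corollary}\label{dense}
Let $\Delta_r$ be the closure of the set of chromatic thresholds of the $r$-graphs whose unique extremal hypergraph is $T_r(n)$ for all large $n$. Then $\Delta_r\subseteq[0,r!/r^r]$ contains an interval for every $r\ge3$, and its measure is $(1-O(r^{-2}))\,r!/r^r$. In particular,
\[
\Delta_3\supseteq\left[\frac{18}{361},\frac8{81}\right]\cup\left[\frac6{49},\frac4{25}\right].
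\]
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives $\Delta_r\supseteq f_r(\Theta_r)$. With $x=1-\theta$, the ratio $f_r(\theta)/f_r(1)=\theta(1-x/r)^{1-r}$ lies between $1-x/r-x^2$ and $e\theta$. Apply these bounds at the two ends of the first interval of $\Theta_r$.
\end{proof}

The graphs whose extremal graph is $T_2(n)$ have thresholds in $\{0,1/3,1/2\}$. Thus \eqref{three} has no hypergraph analogue, already at the smallest positive Tur\'an density.

Tur\'an densities of families of hypergraphs are themselves complicated. They are not well-ordered (Frankl and R\"odl \cite{FR}), and for infinite families they fill intervals (Liu and Pikhurko \cite{LP}). Corollary~\ref{dense} has a different source. Our hypergraphs all have the same Tur\'an number for large $n$, and their thresholds lie in $(0,r!/r^r)$, which by a theorem of Erd\H{o}s \cite{E64} contains no Tur\'an density.

The idea is clearest for $r=3$ and $1/3<\theta<1/2$. Each vertex of a hypergraph with large chromatic number receives a neighborhood of density $\theta$, which we picture as an arc of a circle. The three arcs of an edge are laid end to end, so that only the first and last overlap. This overlap identifies the middle vertex of the edge. Consequently a suitable tree cannot be embedded without running through a whole orbit of the rotation by $\theta$, and the disjointness pattern along that orbit is impossible for sets of density above $\theta$. A finite list of trees, with prescribed overlaps, therefore detects the exact value of $\theta$. We then build one hypergraph $F$ that is present when any one item of the list is.

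Section~\ref{secF} defines $F$. Sections~\ref{seclower} and~\ref{secupper} bound $\dchi(F)$ from below and from above, and Section~\ref{secext} proves the remaining assertions of Theorem~\ref{main}. Section~\ref{secopen} contains open problems, together with improvements of two lower bounds from \cite{BBHLM}.

\section{Tests and the Forbidden Hypergraph}\label{secF}

Fix $r\ge3$ and a rational $\theta\in\Theta_r$. All $r$-colorings use the colors $0,\dots,r-1$, and $[k]=\{1,\dots,k\}$.

\subsection{Arcs on a circle}

A rational $p$ is \emph{admissible} if $i/r\le p\le i/(r-1)$ for some $i\in[r-2]$. We call $i$ the \emph{index} of $p$.

\begin{lemma}\label{factor}
We can write $\theta=p_1\cdots p_j$ with $1\le j\le r-1$ and all $p_m$ admissible.
\end{lemma}

\begin{proof}
Let $i_1,\dots,i_j\in[r-2]$ have product $N$. By raising the factors from $i_m/r$ to $i_m/(r-1)$ one at a time, we obtain every rational in $I_j(N)=[Nr^{-j},N(r-1)^{-j}]$.

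Put $b=(r-2)/(r-1)$. The second interval of $\Theta_r$ is $I_1(r-2)$. Since $(1-1/r)^2\le b$, we have $I_j((r-2)^j)\supseteq[b^{j+1},b^j]$ for $j\ge2$. It remains to cover $[r^{1-r},b^{r-1}]$. The endpoints of $I_{r-1}(N)$ have ratio at least $2$. Increasing the $i_m$ one unit at a time takes $N$ from $1$ to $(r-2)^{r-1}$ and at most doubles it in each step, so these intervals cover the required range.
\end{proof}

We fix such a factorization. A finite set $A$ of integers is \emph{$p$-blocked} if there is no real $y$ such that $y+ap\in[0,p)$ modulo $1$ for all $a\in A$. Part (b) below is a form of Frankl's lemma on intersecting arcs \cite{Fra}; we include the proof.

\begin{lemma}\label{arcs}
Let $p=k/q$, in lowest terms, be admissible with index $i$.
\begin{enumerate}
\item[(a)] Any $i+1$ out of $r-1$ consecutive integers form a $p$-blocked set.
\item[(b)] Any $k+1$ elements of $\{0,\dots,q-1\}$ contain a $p$-blocked set of size at most $r-1$.
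\end{enumerate}
\end{lemma}

\begin{proof}
(a) The indicator of $y+ap\in[0,p)$ modulo $1$ is $\lfloor y+ap\rfloor-\lfloor y+(a-1)p\rfloor$. Its sum over $r-1$ consecutive values of $a$ is at most $\lceil(r-1)p\rceil\le i$.

(b) A set $A$ is blocked exactly when the arcs $[p-ap,1-ap)$, $a\in A$, cover $\mathbb R/\mathbb Z$. Rescale the circle to length $q$ and put $h=q-k$. The $k+1$ given arcs become $[x,x+h)$ with $x\in X$, where $X\subseteq[q]$ has size $k+1$. After a rotation, $q\in X$.

Only $h-1$ elements of $[q]$ lie outside $X$, so some $c\in[h]$ is congruent modulo $h$ to none of them. The points $\min\{c+\ell h,q\}$ with $0\le\ell<\lceil q/h\rceil$ then belong to $X$. Consecutive ones differ by at most $h$, and the last is within $h$ of $c+q$. Hence their arcs cover the circle. Finally $q/h=1/(1-p)\le r-1$.
\end{proof}

\subsection{Tests}

For $p=k/q$ as in Lemma~\ref{arcs}, let $R_p$ be the following rooted hypertree. The root has depth $0$, and every vertex of depth less than $q-1$ forms an edge with $r-1$ new vertices, its \emph{children}. A \emph{branch} is a sequence $w_0,\dots,w_{q-1}$ in which $w_0$ is the root and each $w_{a+1}$ is a child of $w_a$.

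\begin{definition}
A \emph{$p$-marking} is a family $\mathcal M$ of nonempty subsets of $V(R_p)$, each of size at most $r-1$, such that:
\begin{enumerate}
\item[(M1)] every vertex of depth less than $q-1$ has $i+1$ children that form a member of $\mathcal M$;
\item[(M2)] for every branch $w_0,\dots,w_{q-1}$, some $p$-blocked $A\subseteq\{0,\dots,q-1\}$ satisfies $\{w_a:a\in A\}\in\mathcal M$.
\end{enumerate}
\end{definition}

Let $X$ be a set of vertices of color $0$ and let $s\in[r-1]$. To \emph{pin $X$ at color $s$}, first add a new vertex $z$ of color $s$, the \emph{pin}. Then, for each $x\in X$, add an edge consisting of $x$, $z$ and $r-2$ new vertices, colored so that the edge is rainbow.

Call $J\subseteq[r-1]\times[j]$ \emph{unavoidable} if every permutation $\sigma$ of $[r-1]$ has $(s,\sigma(s))\in J$ for some $s$.

\begin{definition}
A \emph{test} is a partially colored $r$-graph of one of the following kinds.
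\begin{enumerate}
\item[(T1)] Choose an unavoidable $J$. For each $(s,m)\in J$, take a separate copy of $R_{p_m}$ colored $0$, choose a $p_m$-marking of it, and pin each member of the marking at color $s$.
\item[(T2)] Take one edge colored $0$ and pin each of its $(r-1)$-subsets at each color $s\in[r-1]$.
\item[(T3)] Take one fully colored edge that is neither monochromatic nor rainbow.
\item[(T4)] Take two edges with $r-1$ common vertices. One common vertex is uncolored, all other vertices are colored, and one of the edges repeats a color.
\item[(T5)] Take two edges with exactly one common vertex, which is uncolored. Each of the two remaining $(r-1)$-sets has $r-1$ distinct colors, and the two sets omit different colors.
\end{enumerate}
\end{definition}

The tests (T1) govern the threshold, and the others are included for Section~\ref{secext}. Up to isomorphism there are finitely many tests. List them as $L_1,\dots,L_N$, with partial colorings $\psi_1,\dots,\psi_N$.

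If the given colors are ignored, every test is $r$-partite. For (T1) and (T2), start from a rainbow coloring of the hypertrees. A pinned set has at most $r-1$ vertices, so its pin can take a color missing from it, and the remaining vertices have degree one. The other cases are clear. Fix a rainbow coloring $\phi_\ell$ of each $L_\ell$.

\subsection{Combining the tests}

Let $K_r^{N+1}$ be the graph on $\{0,\dots,r-1\}^{N+1}$ in which two vectors are adjacent when they differ in every coordinate. The coordinates are numbered $0,\dots,N$.

\begin{theorem}[Greenwell and Lov\'asz \cite{GL}; see also \cite{ADFS}]\label{product}
For $r\ge3$, every proper $r$-coloring of $K_r^{N+1}$ has the form $x\mapsto\sigma(x_\ell)$ for a coordinate $\ell$ and a permutation $\sigma$ of the colors.
\end{theorem}

Let $Q$ be obtained from $K_r^{N+1}$ by adding a clique $Z$ on $r-1$ new vertices and joining all of $Z$ to $x^*=(0,0,\dots,0)$ and $y^*=(1,0,\dots,0)$.

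A \emph{double edge} is a pair of edges with $r-1$ common vertices. To \emph{tie} two vertices $u,v$, add a new vertex $w$, two disjoint sets $Y,Y'$ of $r-1$ new vertices each, and the edges
\[
Y\cup\{u\},\quad Y\cup\{w\},\quad Y'\cup\{w\},\quad Y'\cup\{v\}.
\]

\begin{definition}
The \emph{skeleton} is the disjoint union of the tests $L_1,\dots,L_N$, the set $V(Q)$ as isolated vertices, and one double edge for each edge of $Q$. The $r$-graph $F$ consists of the skeleton and the following ties.
\begin{itemize}
\item For each edge $xy$ of $Q$, choose two of the common vertices of its double edge. Tie one of them to $x$ and the other to $y$.
\item Tie each colored vertex $v$ of $L_\ell$ to the vector whose coordinate $\ell$ is $\psi_\ell(v)$ and whose other coordinates all equal $\phi_\ell(v)$.
\end{itemize}
\end{definition}

The next two lemmas say that $F$ acts as the disjunction of the tests.

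\begin{lemma}\label{select}
Let $c$ be an $r$-coloring of $F$ under which both edges of every double edge in $F$ are rainbow. Then there are $\ell\in[N]$ and a permutation $\sigma$ of the colors such that $c=\sigma\circ\psi_\ell$ on the colored vertices of $L_\ell$.
\end{lemma}

\begin{proof}
A tie consists of two double edges, so tied vertices have equal colors. Hence $c$ properly colors $Q$. By Theorem~\ref{product}, $c(x)=\sigma(x_\ell)$ on $K_r^{N+1}$ for some $\ell$ and $\sigma$. The clique $Z$ forces $c(x^*)=c(y^*)$, so $\ell\ne0$. The ties at $L_\ell$ give the conclusion.
\end{proof}

From now on $t=|V(F)|$. Two distinct vertices of an $r$-graph $H$ are \emph{close} if their links have $t$ pairwise disjoint members in common. A \emph{cluster} is a vertex set such that, for any two distinct vertices in it, at least $t$ vertices of $H$ are close to both. A sequence $(C_0,\dots,C_{r-1})$ of clusters, not necessarily distinct, is \emph{rich} if there are disjoint $t$-sets $X_s\subseteq C_s$ all of whose transversals are edges.

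\begin{lemma}\label{embed}
An $r$-graph $H$ contains $F$ in each of the following situations.
\begin{enumerate}
\item[(a)] There are a rich sequence $(C_0,\dots,C_{r-1})$ and a copy of a test in $H$ whose vertices of color $s$ lie in $C_s$, for every $s$.
\item[(b)] There are clusters $D_0,\dots,D_r$, not necessarily distinct, such that whenever $a\ne b$ the clusters $D_a,D_b$ occupy two different positions of some rich sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to embed the skeleton so that any two tied vertices lie in a common cluster. The ties can then be added greedily. Indeed, fewer than $t$ vertices are in use at each step, and there are $t$ disjoint choices for each of $w$, $Y$ and $Y'$.

(a) Let the test be $L_\ell$, and keep its given copy. Color $K_r^{N+1}$ by coordinate $\ell$. Both $x^*$ and $y^*$ get color $0$, so this extends to a proper $r$-coloring of $Q$. Give the double edge of each edge of $Q$ a rainbow coloring in which tied vertices agree. Color every other test $L_{\ell'}$ by $\phi_{\ell'}$. Now send the vertices just given color $s$ to distinct unused vertices of $X_s$. Edges go to edges, and tied vertices go to a common $C_s$.

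(b) Take a rich sequence with $C_0=D_0$ and $C_1=D_1$. Color $K_r^{N+1}$ by coordinate $0$ and every test $L_\ell$ by $\phi_\ell$. Embed these as in (a), together with the double edges belonging to $K_r^{N+1}$. Then $x^*$ lies in $D_0$ and $y^*$ in $D_1$. Put one vertex of $Z$ into each of $D_2,\dots,D_r$. Each remaining edge of $Q$ joins vertices placed in some $D_a$ and $D_b$ with $a\ne b$. Embed its double edge in a rich sequence containing those two clusters.
\end{proof}

\section{A construction for the lower bound}\label{seclower}

In this section we prove $\dchi(F)\ge f_r(\theta)$. As in Hajnal's construction and its hypergraph versions in \cite{BBHLM}, a small hypergraph of large chromatic number is attached to a large complete partite one. The use of a sphere, followed by random sparsification, comes from \cite{LT,BL}. Here a rotation of large prime order replaces the antipodal map.

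We use Dold's theorem \cite{Dold}: if a nontrivial finite group acts freely on two spheres $S^a$ and $S^b$, and there is a continuous equivariant map $S^a\to S^b$, then $a\le b$.

\begin{lemma}\label{borsuk}
Let $P\ge r$ be prime, let $\zeta=\exp(2\pi\sqrt{-1}/P)$, let $M\ge1$, and let $\Sp$ be the unit sphere of $\mathbb C^{MP}$. For every $\eta>0$ there are a linear $r$-graph $K$ with $\chi(K)>M$ and points $x(v)\in\Sp$, $v\in V(K)$, such that every edge has an ordering $v_0,\dots,v_{r-1}$ with
\[
\|x(v_{a+1})-\zeta x(v_a)\|\le\eta\qquad(0\le a\le r-2).
\]
\end{lemma}

\begin{proof}
We may assume $\eta<|1-\zeta|$. Let $V(K_0)$ be a finite $(\eta/2)$-net in $\Sp$. Make $\{v_0,\dots,v_{r-1}\}$ an edge if some $x\in\Sp$ satisfies $\|v_a-\zeta^ax\|\le\eta/2$ for all $a$. Such points $v_a$ are distinct and satisfy the required inequalities.

Partition the net into $m\le M$ nonempty classes, and let $g(x)\in\mathbb R^m$ list the distances from $x$ to the classes. Suppose $g$ is nonconstant on every orbit $\{\zeta^ax:0\le a<P\}$. Subtracting the mean from the entries of $(g(\zeta^ax))_{0\le a<P}$ and normalizing then gives an equivariant map from $\Sp$ to a sphere of dimension $m(P-1)-1$. The cyclic shift acts freely on that sphere because $P$ is prime, so this contradicts Dold's theorem. Thus $g$ is constant on some orbit. One of its coordinates there is at most $\eta/2$, and the corresponding class contains an edge. Hence $\chi(K_0)>M$.

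Replace each vertex of $K_0$ by $b$ copies located at the same point, with $b$ large. Keep each edge of this blow-up independently with probability $b^{5/4-r}$. The expected number of pairs of kept edges with at least two common vertices is $O(b^{1/2})$, so with high probability there are fewer than $b$ such pairs.

Given an edge of $K_0$ and at least $b/M$ copies of each of its vertices, these copies span $\Omega(b^{5/4})$ kept edges in expectation. There are $O(2^{rb})$ such choices, so by Chernoff's inequality, with high probability each of them spans at least $b$ kept edges. Delete one edge from each offending pair to get a linear $r$-graph $K$. Given an $M$-coloring of $K$, assign to each vertex of $K_0$ the most frequent color among its copies. A monochromatic edge of $K_0$ now yields one of $K$.
\end{proof}

Fix $M$ and $0<\epsilon<1/(4r)$. Let $q^*$ be the largest of $r$ and the denominators of $p_1,\dots,p_j$. Choose a prime $P>q^*/\epsilon$, take $\zeta$ and $\Sp$ as above, and put $k_m=\lceil p_mP\rceil$. With the inner product linear in its first argument, define for $m\in[j]$ and $x\in\Sp$
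\[
B_m(x)=\left\{\omega\in\Sp:\ |\langle x,\omega\rangle|\ge\beta,\quad
\frac{k_m\arg\langle x,\omega\rangle}{2\pi}\in[\epsilon,p_m-\epsilon]\pmod 1\right\}.
\]
For a uniformly random $\omega$ the argument is uniform. We may therefore fix $\beta>0$ so that every $B_m(x)$ has probability at least $p_m-3\epsilon$.

\medskip
\noindent\emph{Claim 1:} There is $\eta>0$ with the following property. If $h<q^*$, the points $x_0,\dots,x_h\in\Sp$ satisfy $\|x_{a+1}-\zeta x_a\|\le\eta$ for $a<h$, and $A\subseteq\{0,\dots,h\}$ is $p_m$-blocked, then $\bigcap_{a\in A}B_m(x_a)=\emptyset$.

\begin{proof}
There are finitely many choices of $h,m,A$, and the relation $\omega\in B_m(x)$ is closed. If the claim failed, compactness would give $x$ and $\omega$ with $\omega\in B_m(\zeta^ax)$ for all $a\in A$. Put $y=k_m\arg\langle x,\omega\rangle/(2\pi)$. Then $y+ak_m/P\in[\epsilon,p_m-\epsilon]$ modulo $1$ for all $a\in A$. Since $|ak_m/P-ap_m|<\epsilon$, the set $A$ is not blocked, a contradiction.
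\end{proof}

Take $K$ from Lemma~\ref{borsuk} for this $\eta$. Add disjoint sets $U_1,\dots,U_{r-1}$ of size $n$ and $W$ of size $\lceil\theta n\rceil$. Assign a point $\omega(z)\in\Sp$ to every $z\in U_1\cup\dots\cup U_j$, and for $v\in V(K)$ let
\[
U_m(v)=\begin{cases}\{z\in U_m:\omega(z)\in B_m(x(v))\}&\text{if }m\le j,\\ U_m&\text{if }m>j.\end{cases}
\]
For large $n$, a random assignment gives $|U_m(v)|\ge(p_m-4\epsilon)n$ for all $v$ and all $m\le j$. Let $G$ have the following edges:
\begin{itemize}
\item the edges of $K$;
\item the transversals of $W,U_1,\dots,U_{r-1}$;
\item the transversals of $\{v\},U_1(v),\dots,U_{r-1}(v)$, for each $v\in V(K)$.
\end{itemize}
Then
\begin{equation}\label{params}
\chi(G)>M,\qquad |V(G)|=(r-1+\theta)n+O(1),\qquad \delta(G)\ge n^{r-1}\prod_{m=1}^j(p_m-4\epsilon).
\end{equation}

\noindent\emph{Claim 2:} $G$ is $F$-free.

\begin{proof}
Give $W\cup V(K)$ color $0$ and $U_s$ color $s$. Every edge is rainbow or belongs to $K$. As $K$ is linear and $r-1\ge2$, both edges of every double edge are rainbow. If $F\subseteq G$, Lemma~\ref{select} gives a copy of a test whose colors agree with those of $G$ after a permutation $\sigma$.

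Kinds (T3) and (T4) are immediately impossible. In (T5) neither edge is monochromatic, so both are rainbow, and their common vertex would need two different colors.

In the remaining kinds, the edges colored $0$ in the test lie in $K$, and $\sigma(0)=0$. If $X$ is pinned at color $s$ and $\sigma(s)=m\le j$, then its pin $z$ lies in $U_m$ and
\begin{equation}\label{pin}
\omega(z)\in\bigcap_{v\in X}B_m(x(v)).
\end{equation}
For (T2), apply this with $m=1$ to the first $r-1$ vertices of the edge, in the ordering from Lemma~\ref{borsuk}. This contradicts Lemma~\ref{arcs}(a) and Claim~1.

For (T1), choose $(s,m)\in J$ with $\sigma(s)=m$ and consider the corresponding tree. Take a non-leaf $w$ and the edge it forms with its children. If $w$ were last in the ordering of this edge, the children given by (M1) would occupy a $p_m$-blocked set of positions, by Lemma~\ref{arcs}(a). This contradicts \eqref{pin} and Claim~1. So $w$ is immediately followed by one of its children.

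Starting at the root and always moving to that child, we get a branch with $\|x(w_{a+1})-\zeta x(w_a)\|\le\eta$ at every step. Now (M2) and \eqref{pin} contradict Claim~1.
\end{proof}

Since $M$ and $\epsilon$ are arbitrary, \eqref{params} and Claim~2 give $\dchi(F)\ge f_r(\theta)$.

\section{An upper bound on the chromatic threshold}\label{secupper}

We use supersaturation \cite{E64,ES83} in the following form. For all $k,t$ and $\xi>0$ there is $\xi'>0$ such that the following holds for large $n$. If $C_1,\dots,C_k$ are subsets of an $n$-set, then any family of at least $\xi n^k$ sets of the form $\{z_1,\dots,z_k\}$, with distinct $z_s\in C_s$, contains at least $\xi'n^{kt}$ complete $k$-partite $k$-graphs with parts $X_s\subseteq C_s$ of size $t$.

\subsection{Finding a marked tree}

The degeneracy argument in the next proof is of a standard kind; compare \cite{BL} and \cite[Lemma 3.6]{GW}.

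\begin{lemma}\label{tree}
For every admissible $p$ and every $\gamma>0$ there is $M=M(r,p,\gamma,t)$ with the following property. Let $K$ be an $r$-graph with $\chi(K)>M$, let $C$ be a set with $|C|>M$, and let $S(v)\subseteq C$ have size at least $(1+\gamma)p|C|$ for each $v\in V(K)$. Call a nonempty $X\subseteq V(K)$ \emph{good} if $|\bigcap_{v\in X}S(v)|\ge t$. Then $K$ contains a copy of $R_p$ whose good subsets of size at most $r-1$ form a $p$-marking.
\end{lemma}

\begin{proof}
Let $p=k/q$ have index $i$. The sets $S(v)$ of any $r$ vertices cover an average point of $C$ at least $(1+\gamma)i$ times. So at least $\gamma|C|/r$ points are covered more than $i$ times, and for large $M$ some $i+1$ of the $r$ vertices form a good set. In the same way, any $q$ vertices contain a good set of size $k+1$. Nonempty subsets of good sets are good, so by Lemma~\ref{arcs}(b) every copy of $R_p$ satisfies (M2).

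In each edge choose a good $(i+1)$-set and a vertex outside it, the \emph{head} of the edge. This is possible since $i+1<r$. Let $h=|V(R_p)|$ and $V_0=V(K)$. Let $V_{a+1}$ consist of those $w\in V_a$ such that every set of at most $h$ vertices other than $w$ is avoided by some edge inside $V_a$ with head $w$.

Each $w\in V_a\setminus V_{a+1}$ has a set $Z_w$ of at most $h$ other vertices that meets all those edges. The graph on $V_a\setminus V_{a+1}$ that joins each $w$ to the members of $Z_w$ is $2h$-degenerate, and every edge of $K$ inside $V_a\setminus V_{a+1}$ contains one of its edges. Hence $\chi(K[V_a\setminus V_{a+1}])\le2h+1$.

Taking $M\ge q(2h+1)$, we get $V_{q-1}\ne\emptyset$. Embed $R_p$ greedily from the root, with the vertices of depth $a$ in $V_{q-1-a}$, so that every non-leaf is the head of the edge it forms with its children. This copy satisfies (M1).
\end{proof}

\subsection{A degree inequality}

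Put $u=1/(r-1+\theta)$, so that $f_r(\theta)=(r-1)!\,\theta u^{r-1}$. In a graph with nonnegative vertex weights, let $\kappa(X)$ be the sum, over the $(r-1)$-cliques inside $X$, of the product of their vertex weights. Write $d(x)=\kappa(N(x))$. The weighted form of Zykov's theorem \cite{Zyk} states that if $X$ spans no $K_r$ and has weight at most $(r-1)a$, then $\kappa(X)\le a^{r-1}$.

\begin{lemma}\label{tradeoff}
Let $g,x_1,\dots,x_{r-1}$ form a clique in a $K_{r+1}$-free graph of total weight $1$. If $d(x_s)\ge\theta u^{r-1}$ for all $s$, then $d(g)\le u^{r-1}$.
\end{lemma}

\begin{proof}
Let $S=N(g)$ have weight $(r-1)a$. If $a\le u$, Zykov's theorem finishes the proof. So suppose $a>u$. The complement of $S$ has weight $b=1-(r-1)a<\theta u<a$.

No vertex of $S$ is adjacent to all the $x_s$. Hence, for some $x=x_s$, the set $N(x)\cap S$ has weight at most $(r-2)a$. Every $(r-1)$-clique in $N(x)$ has a vertex outside $S$, since otherwise it forms a $K_{r+1}$ with $x$ and $g$. In particular $b>0$.

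Multiply all weights outside $S$ by $a/b>1$. This multiplies $\kappa(N(x))$ by at least $a/b$, and leaves the $K_r$-free set $N(x)$ with weight at most $(r-1)a$. By Zykov's theorem, the original weights satisfy
\[
d(x)\le a^{r-2}b=a^{r-2}\big(1-(r-1)a\big).
\]
The right side decreases strictly for $a>(r-2)/(r-1)^2$, and $a>u\ge1/r>(r-2)/(r-1)^2$. Thus $d(x)<\theta u^{r-1}$, a contradiction.
\end{proof}

\subsection{Coloring $F$-free hypergraphs}

\begin{proof}[Proof that $\dchi(F)\le f_r(\theta)$]
Fix $\epsilon>0$, and let $H$ be an $n$-vertex $F$-free $r$-graph with
\[
\delta(H)\ge(\theta u^{r-1}+3\epsilon)n^{r-1}.
\]
Here ``bounded'' will mean bounded in terms of $F$, $\theta$ and $\epsilon$. We must show that $\chi(H)$ is bounded, so we may assume that $n$ is large.

\medskip
\noindent\emph{Step 1: a partition into boundedly many clusters.}
Let $\alpha=\lceil2/(\theta u^{r-1})\rceil$. By inclusion--exclusion, among any $\alpha$ vertices there are two whose links share at least $n^{r-1}/\alpha^2$ sets, and these two are close. So every independent set in the graph of close pairs has fewer than $\alpha$ vertices.

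Remove a maximal independent set from this graph, and repeat until $t$ sets have been removed. Each remaining vertex is close to a vertex in each removed set. Group the remaining vertices according to a choice of these $t$ vertices. This gives at most $\alpha^t$ clusters, and each removed vertex forms a cluster by itself.

Let $\Gamma$ be the graph on these clusters in which $C$ and $D$ are adjacent if they occupy two different positions of a rich sequence. By Lemma~\ref{embed}(b), $\Gamma$ has no loop and no $K_{r+1}$. Give each cluster $C$ the weight $|C|/n$.

\medskip
\noindent\emph{Step 2: heavy types.}
The \emph{type} of an $(r-1)$-set is the multiset of clusters containing its vertices. We list it as $\tau=(C_1,\dots,C_{r-1})$ in a fixed order and write $\|\tau\|=\prod_s|C_s|$. Let $\xi=\epsilon(\alpha^t+\alpha t)^{1-r}$. Call $\tau$ \emph{heavy} for $v$ if the link of $v$ has at least $\xi n^{r-1}$ sets of type $\tau$. The other types account for at most $\epsilon n^{r-1}$ sets of the link.

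Call $v\in C$ \emph{exceptional} if it has a heavy type $\tau$ for which $(C,\tau)$ is not rich. Suppose $\tau$ is heavy for more than $t/\xi'$ vertices of $C$. By supersaturation, the links of some $t$ of them share a complete $(r-1)$-partite hypergraph with parts of size $t$ in the clusters of $\tau$, and so $(C,\tau)$ is rich. Hence there are only boundedly many exceptional vertices.

Let $v\in C$ be non-exceptional. Its heavy types are $(r-1)$-cliques in $N_\Gamma(C)$, so
\begin{equation}\label{heavy}
(\theta u^{r-1}+2\epsilon)n^{r-1}\le\#\{\text{link sets of heavy type}\}\le\sum_{\tau\text{ heavy}}\|\tau\|\le d(C)n^{r-1}.
\end{equation}
A cluster $D$ in a heavy type has at least $\xi n$ vertices. It therefore contains a non-exceptional vertex, and \eqref{heavy} gives $d(D)\ge\theta u^{r-1}$. Lemma~\ref{tradeoff}, applied to $C$ and any heavy type of $v$, now gives $d(C)\le u^{r-1}$. By \eqref{heavy} again, $v$ has a heavy type $\tau(v)=(C_1,\dots,C_{r-1})$ with at least $(\theta+2\epsilon)\|\tau(v)\|$ link sets.

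\medskip
\noindent\emph{Step 3: an unavoidable set.}
Let $S_s(v)$ consist of those $z\in C_s$ that lie in at least $\epsilon\|\tau(v)\|/(r|C_s|)$ of these link sets. All but at most $\epsilon\|\tau(v)\|$ of these link sets are transversals of $S_1(v),\dots,S_{r-1}(v)$. Therefore
\begin{equation}\label{prod}
\prod_{s=1}^{r-1}\frac{|S_s(v)|}{|C_s|}\ge\theta+\epsilon.
\end{equation}
Fix $\gamma>0$ with $(1+\gamma)^{r}\theta<\theta+\epsilon$, and put
\[
J(v)=\{(s,m)\in[r-1]\times[j]:\ |S_s(v)|\ge(1+\gamma)p_m|C_s|\}.
\]
If some permutation $\sigma$ had $(s,\sigma(s))\notin J(v)$ for all $s$, the left side of \eqref{prod} would be at most $(1+\gamma)^jp_1\cdots p_j<\theta+\epsilon$. So $J(v)$ is unavoidable.

\medskip
\noindent\emph{Step 4: the coloring.}
Classify the non-exceptional vertices $v$ by their cluster $C_0$, by $\tau(v)=(C_1,\dots,C_{r-1})$, and by $J=J(v)$. There are boundedly many classes, so it suffices to bound the chromatic number of each.

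Suppose one class has sufficiently large chromatic number. For each $(s,m)\in J$ in turn, apply Lemma~\ref{tree} with $p=p_m$ and the sets $S_s(v)\subseteq C_s$, and remove the tree it provides. Each removal lowers the chromatic number by a bounded amount. We obtain disjoint marked trees in $C_0$, which specify a test of kind (T1).

It remains to embed the pins. For a marked set $X$ in the tree of $(s,m)$, choose an unused vertex $z\in\bigcap_{x\in X}S_s(x)$. This is possible because the test has fewer than $t$ vertices. For each $x\in X$, the link of $x$ has $\Omega(n^{r-2})$ sets of type $(C_1,\dots,C_{r-1})$ containing $z$, and only $O(n^{r-3})$ of them contain another used vertex. So the edges at $z$ can be chosen greedily.

We have found a copy of a test whose vertices of color $s$ lie in $C_s$, and $(C_0,\dots,C_{r-1})$ is rich. By Lemma~\ref{embed}(a), $H$ contains $F$, a contradiction.
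\end{proof}

\section{Extremal results}\label{secext}

The $F$-free hypergraphs of Section~\ref{seclower} contain arbitrarily large complete $r$-partite $r$-graphs, so $F$ is not $r$-partite. Let $L_\ell$ be the test (T2). Color it by $\psi_\ell$, and color the rest of the skeleton as in the proof of Lemma~\ref{embed}(a). Tied vertices agree, so the coloring extends to the ties with all their edges rainbow. One edge of $F$ is now monochromatic and the others are rainbow. Thus $F$ is mono near $r$-partite.

Let $\mathrm{TK}^r(r+1)$ be the expansion of $K_{r+1}$, in which each edge receives $r-2$ vertices of its own. Pikhurko \cite[Lemma 3]{Pik}, building on Mubayi \cite{Mub}, proved that it is stable with respect to $T_r(n)$. If each of its vertices is blown up into $2t$ copies, the resulting classes are clusters, and Lemma~\ref{embed}(b) finds $F$ in the blow-up. By \cite[Section 6]{BBHLM} (see also \cite[Lemma 4]{Pik}), stability with respect to $T_r(n)$ passes from an $r$-graph to every non-$r$-partite subhypergraph of its blow-ups. Hence $F$ is stable with respect to $T_r(n)$.

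\begin{lemma}\label{degstab}
There is $\epsilon>0$ such that, for large $n$, every $n$-vertex $F$-free $r$-graph $H$ with $\delta(H)\ge(1-\epsilon)(n/r)^{r-1}$ is $r$-partite.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of non-$r$-partite $F$-free $r$-graphs $H$ with $n\to\infty$ and $\delta(H)\ge(1-o(1))(n/r)^{r-1}$. By stability, $V(H)$ has a partition $X_0,\dots,X_{r-1}$ with parts of size $(1+o(1))n/r$, all but $o(n^r)$ of whose transversals are edges.

Let $C_s$ be the set of vertices whose link contains at least a $1-1/r$ proportion of the transversals of the parts other than $X_s$. The set $X_s'=X_s\cap C_s$ misses only $o(n)$ vertices of $X_s$. The links of any $r-1$ vertices of $C_s$ share $\Omega(n^{r-1})$ of those transversals. In particular any two vertices of $C_s$ are close, so $C_s$ is a cluster. By supersaturation, $(C_0,\dots,C_{r-1})$ is rich. Lemma~\ref{embed}(a) therefore excludes every copy of a test that respects these clusters, in any order.

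We claim that every vertex $v$ lies in some $C_s$. Give $X'_s$ color $s$, and classify the link sets of $v$ inside $\bigcup_sX'_s$ by their multiset of colors. Call a multiset \emph{frequent} if it occurs at least $\xi n^{r-1}$ times, where $\xi=\xi(r)>0$ is small. If a frequent multiset repeats a color, then two of its link sets share $r-2$ vertices, and together with $v$ they form a test (T4). Two different frequent multisets without repetition give two disjoint link sets, and hence a test (T5). So all but $(r^{r-1}\xi+o(1))n^{r-1}$ link sets of $v$ are transversals of the same $r-1$ parts. The claim follows from the minimum degree.

Now give each vertex $v$ a color $s$ with $v\in C_s$. An edge that is neither rainbow nor monochromatic is a test (T3). Suppose some edge is monochromatic, say of color $0$. For each of its $(r-1)$-subsets, the links of the $r-1$ vertices share a complete $(r-1)$-partite hypergraph with parts of size $t$ in $X'_1,\dots,X'_{r-1}$. Using these we can greedily add all the pins of the test (T2). Hence all edges are rainbow, a contradiction.
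\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only the assertion about the extremal hypergraph remains. Since $F$ is not $r$-partite, $T_r(n)$ is $F$-free. Let $H$ be an $n$-vertex $F$-free $r$-graph with at least $t_r(n)$ edges, with $n$ large. While the current hypergraph, on $n'$ vertices, has a vertex of degree below $(1-\epsilon)(n'/r)^{r-1}$, delete that vertex.

We have $t_r(n')-t_r(n'-1)=(1+o(1))(n'/r)^{r-1}$. So, as long as $n'\ge n/2$, each deletion increases the excess of the number of edges over $t_r(n')$ by $\Omega(n^{r-1})$. This excess is $o(n^r)$ because $\pi(F)=r!/r^r$, and hence the process stops after $o(n)$ steps. By Lemma~\ref{degstab} the final hypergraph is $r$-partite, so its excess is at most zero. Thus no vertex was deleted, $H$ is $r$-partite, and $H=T_r(n)$.
\end{proof}

\section{Open Problems and Partial Results}\label{secopen}

\subsection{The set of thresholds}

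\begin{question}
What is $\Delta_3$? In particular, does it meet the interval $(8/81,6/49)$?
\end{question}

\begin{question}
Can an $r$-graph with Tur\'an density $r!/r^r$ have an irrational chromatic threshold?
\end{question}

\subsection{The Fano plane and $T_5$}

Let $S(7)$ be the Fano plane and let $T_5=\{abc,ade,bde,cde\}$. The bounds $\dchi(S(7))\ge9/17$ and $\dchi(T_5)\ge16/49$ appear in \cite{BBHLM}, in a list of bounds most of which are conjectured there to be tight. These two are not.

\begin{proposition}\label{examples}
$\dchi(S(7))\ge4\sqrt2-5>0.656$ and $\dchi(T_5)\ge3/8$.
\end{proposition}

\begin{proof}
For the Fano plane, take sets $U$ and $V$ of sizes about $(2-\sqrt2)n$ and $(\sqrt2-1)n$, with all triples meeting both as edges. Split $U$ into halves $U_1,U_2$. Add a fixed $3$-graph $K$ of large chromatic number with no Berge cycle of length $2$ or $3$ \cite{EH}. Join each vertex of $K$ to every pair of the complete tripartite graph on $U_1,U_2,V$. The minimum degree is $(4\sqrt2-5-o(1))\binom n2$.

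As $S(7)$ is not $2$-colorable, a copy of it has a line inside $U$ or inside $V\cup V(K)$, and this line is an edge of $K$. A fourth point in $K$ would create a Berge triangle in $K$. So the other four points lie in $U\cup V$, where they form a $K_4$ in the tripartite graph. This is impossible.

For $T_5$, let $K$ have as vertices the $k$-subsets of $[m]$, where $m=(3/2+\epsilon)k$ and $0<\epsilon<1/4$. Three sets form an edge when they have no common element. By \cite[Section 8]{BBHLM}, $K$ is $T_5$-free and $\chi(K)\to\infty$ as $k\to\infty$. Add sets $U,V$ of sizes $3n$ and $n$, and all triples with two vertices in $U$ and one in $V$. Distribute the labels $1,\dots,m$ evenly over the pairs in $U$, and join each $A\in V(K)$ to the pairs whose label lies in $A$.

The normalized minimum degree tends to $3/8$ as $n\to\infty$ and $\epsilon\to0$. To exclude $T_5$, we check that the neighborhood of each pair spans no edge. For a pair in $U$, it consists of $V$ and the sets containing one fixed label. For a pair in $K$, it is the neighborhood of that pair in $K$. For any other pair it lies inside $U$.
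\end{proof}

\begin{question}
Are the two bounds in Proposition~\ref{examples} tight?
\end{question}

\end{document}
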